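\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,longtable}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Mutation equivalence of quivers with four vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that decides whether two quivers with four vertices are mutation equivalent.
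This settles the first open case of a problem of Fomin, Williams and Zelevinsky.
The algorithm rests on a bound: two equivalent quivers with four vertices are joined by a sequence of mutations along which the number of arrows stays below a fixed polynomial in the number of arrows at the two ends.
To prove the bound, we read each quiver off from a basis of labels, as in the frameworks of Reading and Speyer, and carry a symmetric form along with the labels.
The form controls a height function, and the peaks of this function can be removed using squares and pentagons.
It also follows that the cluster modular group of every quiver with four vertices is finitely generated.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{intro sec}
Quiver mutation is the combinatorial operation underlying cluster algebras \cite{FZ}.
Two quivers are \newword{mutation equivalent} if some sequence of mutations takes one to a quiver isomorphic to the other.
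Fomin, Williams and Zelevinsky ask for an algorithm that recognizes this relation \cite[Problem~2.6.12]{FWZ}.
A search will confirm that equivalent quivers are equivalent.
The difficulty is that mutation classes are usually infinite, so an unsuccessful search proves nothing unless one knows when to stop.

For quivers with three vertices the problem is solved, by a descent modeled on the Markov equation \cite{ABBS,BBH}.
With four vertices, new phenomena appear.
Fomin and Neville constructed arbitrarily long cycles of mutations that cannot be decomposed into short ones \cite{FN1}.
Warkentin's forks \cite{Warkentin} let one discard large parts of a mutation class, but what remains may be infinite.
The invariants of cyclically ordered quivers \cite{FN2,Neville} separate many classes, but they are not known to be complete, and they are not invariants of every class.
The closest earlier result is recent: Armstrong-Williams, Hirst, Jackson and Lee \cite{AHJL} showed, with computer assistance, that one can decide whether a quiver with four vertices is equivalent to an \emph{acyclic} quiver.
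They record that no algorithm is known for mutation equivalence itself.

In this paper, we decide mutation equivalence for all quivers with four vertices.
The following theorem says when the search can stop.
A more precise version is Theorem~\ref{peak thm}.

\begin{theorem}\label{main}
There is an effectively computable constant $C$ with the following property.
Let $Q$ and $Q'$ be mutation equivalent quivers with four vertices, each having at most $W\ge1$ arrows between any two vertices.
Then some sequence of mutations takes $Q$ to a quiver isomorphic to $Q'$ and passes only through quivers having at most $CW^{192}$ arrows between any two vertices.
\end{theorem}

We have made no effort to reduce the exponent.
The theorem and its proof have the following consequences, which we prove in Section~\ref{consequences sec}.

\begin{cor}\label{decide}
Mutation equivalence of quivers with four vertices can be decided in time polynomial in the number of arrows.
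If the arrow multiplicities are written in binary, it can be decided in polynomial space.
\end{cor}

\begin{cor}\label{modular}
The cluster modular group of a quiver with four vertices is finitely generated, and a finite generating set can be computed.
\end{cor}

We also recover the decidability theorem of \cite{AHJL}, without using a computer (Corollary~\ref{acyclic}).

The first step of the proof uses the language of the frameworks of Reading and Speyer \cite{RS}.
Their key observation is that a quiver can be treated as the matrix of one fixed skew-symmetric form on a moving basis of \emph{labels}.
In their reflection frameworks, the labels move by reflections, and so a symmetric form is preserved as well.
A reflection framework exists only when the initial quiver is acyclic.
We show in Section~\ref{labels sec} that, with four vertices, a symmetric form can be carried along in \emph{every} mutation class, except at quivers whose size is bounded in terms of the Pfaffian.
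In Section~\ref{height sec}, we use this form to prove two local conditions on a height function.
In Section~\ref{global sec}, we pass from the local conditions to the theorem by pushing a path across rank-two cycles.
This last step parallels the proof in \cite[Section~4.3]{RS} that descending frameworks are simply connected, which in turn resembles Whitehead's peak reduction for free groups (see \cite[Section~I.4]{LS}).

Several other ingredients are borrowed.
The symmetric matrices we use are quasi-Cartan companions in the sense of Barot, Geiss and Zelevinsky \cite{BGZ}, whose behavior under mutation was studied by Seven \cite{Seven}.
Their construction from an ordering of the vertices, the invariant $M$ below, and the role of vortices as the obstruction are due to Fomin and Neville \cite{FN2}.
Descent for the related action of the braid group on $4\times4$ unipotent integer matrices was studied by Fan and Whang \cite{FW}, building on \cite{Whang}.
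Braid equivalence is a different relation from mutation equivalence, and we do not use their results.
Apart from the standard rank-two relations recalled in Section~\ref{quiver sec}, the proof of Theorem~\ref{main} is self-contained.

We close the introduction with two remarks on the proof.
First, we do not measure a quiver by counting its arrows.
Instead we attach to each vertex the Markov constant of the triangle opposite that vertex.
A mutation changes only one of these four numbers, so they behave like cluster variables, and we can follow the largest of them from the step that creates it to the step that destroys it.

Second, the restriction to four vertices is used in two essential ways.
Every vertex has at most one neighbor on one of its two sides, so a mutation reflects at most one other label.
In addition, the quivers that admit no suitable symmetric form are bounded by the Pfaffian.
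We make no claim about quivers with five or more vertices.

\section{Labels and companions}\label{labels sec}
In this section, we attach a symmetric matrix to an ordered quiver and determine how much of it survives mutation.
The terms defined here and later are listed in Section~\ref{terms sec}.
Throughout the paper, the constants implied by the notation $O(\,\cdot\,)$ are absolute and effectively computable.

\subsection{Quivers and labels}\label{quiver sec}
A \newword{quiver} $Q$ is a finite directed graph with no loops and no oriented $2$-cycles.
We identify it with the skew-symmetric matrix $B=[b_{ij}]$, where $b_{ij}$ is the number of arrows $i\to j$ minus the number of arrows $j\to i$.
The \newword{weight} of a pair of vertices is $|b_{ij}|$, and $\norm{Q}$ is the largest weight.
Quivers have four vertices unless we say otherwise.

Write $[x]_+=\max(x,0)$.
The \newword{mutation} $\mu_kQ$ has entries
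\[
b'_{ij}=\begin{cases}
-b_{ij}&\text{if }k\in\{i,j\},\\
b_{ij}+\sgn(b_{ik})[b_{ik}b_{kj}]_+&\text{otherwise.}
\end{cases}
\]
Thus $\norm{\mu_kQ}\le\norm{Q}+\norm{Q}^2$.
The operation $\mu_k$ is an involution.
It commutes with reversing all arrows and with deleting a vertex other than $k$.
We need the following standard relations, which hold for seeds as well as for quivers \cite[Theorems~6.2 and~7.7]{FZ}.

\medskip\noindent
\textbf{Square relation:} If $b_{jk}=0$, then $\mu_j\mu_kQ=\mu_k\mu_jQ$.

\medskip\noindent
\textbf{Pentagon relation:} If $|b_{jk}|=1$, then $\mu_j\mu_kQ$ is obtained from $\mu_j\mu_k\mu_jQ$ by exchanging the names of $j$ and $k$.

\medskip
Let $V$ be a lattice with a basis of \newword{labels} $\alpha_i$, one for each vertex, and define a skew-symmetric form by $\omega(\alpha_i,\alpha_j)=b_{ij}$.
Given a vertex $k$, define a new basis by
\begin{equation}\label{transition}
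\alpha'_k=-\alpha_k,\qquad \alpha'_i=\alpha_i+[b_{ik}]_+\,\alpha_k\quad(i\ne k).
\end{equation}
This is the rule in the Transition condition of \cite{RS}, in the case where the label at $k$ is regarded as negative.
For $i,j\ne k$ we have $\omega(\alpha'_i,\alpha'_j)=b_{ij}+[b_{ik}]_+b_{kj}+[b_{jk}]_+b_{ik}=b'_{ij}$, and $\omega(\alpha'_i,\alpha'_k)=-b_{ik}$.
So $\mu_kQ$ is the matrix of $\omega$ in the new basis.
In particular, $\det B$ is constant on a mutation class.
Since $\det B$ is the square of the \newword{Pfaffian}
\[P=b_{12}b_{34}-b_{13}b_{24}+b_{14}b_{23},\]
the number $|P|$ is constant on a mutation class.

Now choose a linear ordering of the vertices.
The \newword{companion} of the ordered quiver is the symmetric matrix $A$ with diagonal entries $2$ and with $A_{ij}=-b_{ij}$ whenever $i$ precedes $j$.
We regard $A$ as a symmetric form on $V$.
Two companions are \newword{congruent} if they differ by a change of basis in $GL_4(\ZZ)$.

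\begin{lemma}\label{moves}
Each of the following operations replaces the companion by a congruent one.
\begin{enumerate}
\item\label{rotate} Rotate the ordering cyclically.
\item\label{reverse} Reverse the ordering and reverse all arrows.
\item\label{source} If the first vertex is a source, mutate it and move it to the end.
\item\label{reflect} If the ordering is $(i,k,z,u)$ and $b_{ik},b_{kz},b_{ku}\ge0$, mutate at $k$ and pass to the ordering $(k,i,z,u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Moving the first vertex to the end has the same effect on $A$ as negating its label.
Operations \eqref{reverse} and \eqref{source} change no entry $A_{ij}$.
For \eqref{reflect}, put $m=b_{ik}$.
The basis \eqref{transition} is $\alpha'_k=-\alpha_k$, $\alpha'_i=\alpha_i+m\alpha_k$, $\alpha'_z=\alpha_z$, $\alpha'_u=\alpha_u$.
Here $\alpha'_i$ is the reflection of $\alpha_i$ in $\alpha_k$, so $A(\alpha'_i,\alpha'_i)=2$.
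Also $A(\alpha'_k,\alpha'_i)=-m=-b'_{ki}$.
For $j\in\{z,u\}$, we have $A(\alpha'_k,\alpha'_j)=b_{kj}=-b'_{kj}$ and $A(\alpha'_i,\alpha'_j)=-b_{ij}-mb_{kj}=-b'_{ij}$.
The entry for $z$ and $u$ is unchanged.
Thus the matrix of $A$ in the new basis is the new companion.
\end{proof}

We use two numbers attached to a companion.
Number the vertices $1,2,3,4$ in order, and set
\begin{equation}\label{M def}
M=\sum_{i<j}b_{ij}^2+\sum_{i<j<k}b_{ij}b_{jk}b_{ik}+b_{12}b_{23}b_{34}b_{14}.
\end{equation}
Expanding the determinant gives
\begin{equation}\label{det}
\det A=16-4M+P^2.
\end{equation}
Let $\gamma\ge0$ be the greatest common divisor of the entries of the adjugate matrix $\adj A$.
Congruence preserves $\det A$ and $\gamma$.
Therefore the operations in Lemma~\ref{moves} preserve both $M$ and $\gamma$.

\subsection{Standard orderings}\label{standard sec}
An ordering is \newword{standard} if every arrow points forward, except possibly for the arrows between the first and last vertices.
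Operation \eqref{reverse} of Lemma~\ref{moves} takes standard orderings to standard orderings.
For a standard ordering $(1,2,3,4)$, write
\[a_2=b_{12},\quad a_3=b_{13},\quad d_2=b_{24},\quad d_3=b_{34},\quad v=b_{23},\quad w=b_{41}.\]
All of these are nonnegative except possibly $w$.
In this notation, $P=a_2d_3-a_3d_2-vw$ and
\begin{multline}\label{M standard}
M=a_2^2+a_3^2+d_2^2+d_3^2+v^2+w^2\\+v(a_2a_3+d_2d_3)-w(a_2d_2+a_3d_3+va_2d_3).
\end{multline}
In particular,
\begin{equation}\label{w neg}
\text{if }w\le0,\text{ then }\norm{Q}^2\le M.
\end{equation}

A \newword{vortex} is a quiver with all six weights nonzero in which one vertex is a source or a sink and the other three form an oriented triangle.

\begin{lemma}\label{vortex}
A vortex has $\norm{Q}\le|P|$.
Every other quiver has a standard ordering.
\end{lemma}
\begin{proof}
In a vortex, the three terms of $P$ are nonzero and have the same sign, and each weight divides one of them.

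Now let $Q$ be any other quiver.
Orient each pair of weight zero arbitrarily, to obtain a tournament on four vertices.
There are four such tournaments up to isomorphism: the transitive one, the strongly connected one, and two vortices.
Reversing any one edge of a vortex tournament gives a tournament that is not a vortex.
So we may choose the orientations to obtain the transitive or the strongly connected tournament.
The first has an ordering with all edges forward, and the second has an ordering with all edges forward except $4\to1$.
\end{proof}

\begin{prop@dummy}\end{prop@dummy}
\begin{proposition}\label{propagate}
Suppose $Q$ has a standard ordering, and let $k$ be a vertex.
Then either $\norm{\mu_kQ}\le P^2$, or $\mu_kQ$ has a standard ordering whose companion is congruent to the companion of $Q$.
\end{proposition}
\begin{proof}
By Lemma~\ref{moves}\eqref{reverse}, we may assume that $k$ is $1$ or $2$.

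\noindent
\textbf{Case 1:} $k=2$.
Lemma~\ref{moves}\eqref{reflect} gives the ordering $(2,1,3,4)$ of $\mu_2Q$.
In $\mu_2Q$, the entries $b'_{21}$, $b'_{32}$, $b'_{42}$, $b'_{13}$ and $b'_{34}$ are nonnegative, and $b'_{41}=w-a_2d_2$.
If $b'_{41}\le0$, then the rotation $(1,3,4,2)$ is standard.
Otherwise the rotation $(3,4,2,1)$ is standard.

\noindent
\textbf{Case 2:} $k=1$ and $w\le0$.
Apply Lemma~\ref{moves}\eqref{source}.
All arrows point forward in the resulting ordering.

\noindent
\textbf{Case 3:} $k=1$ and $w>0$.
Rotate to $(4,1,2,3)$ and apply Lemma~\ref{moves}\eqref{reflect}, obtaining the ordering $(1,4,2,3)$ of $\mu_1Q$.
The entries $b'_{14}$, $b'_{21}$, $b'_{31}$ and $b'_{23}$ are nonnegative.
The remaining entries are
\[d'_2:=b'_{42}=wa_2-d_2\qquad\text{and}\qquad d'_3:=b'_{43}=wa_3-d_3.\]
If $d'_3\le0$, then the rotation $(2,3,1,4)$ is standard.
If $d'_3>0$ and $d'_2\ge0$, then the rotation $(4,2,3,1)$ is standard.

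It remains to treat $d'_2<0<d'_3$.
If $v=0$, we may exchange the vertices $2$ and $3$ in the ordering of $Q$.
This keeps the ordering standard, changes no entry $A_{ij}$, and returns us to the case $d'_3\le0$.
If $v>0$, then substituting $d_i=wa_i-d'_i$ into $P$ gives
\[|P|=a_2d'_3+a_3|d'_2|+vw.\]
Since $d'_3>0$, we have $a_3>0$.
Thus $a_2$, $a_3$, $|d'_2|$, $v$ and $w$ are at most $|P|$, and $d'_3\le wa_3\le P^2$.
\end{proof}

\begin{example}\label{ex 1}
Let $Q$ have $b_{ij}=2$ for all $i<j$.
Then $|P|=4$ and $M=72$.
The quiver $\mu_2Q$ has the standard ordering $(1,3,4,2)$.
With respect to this ordering, $a_2=a_3=6$ and $d_2=d_3=v=w=2$, and \eqref{M standard} again gives $M=72$.
\end{example}

\subsection{Companions throughout a mutation class}\label{class sec}
For the rest of the paper, fix an integer $W\ge1$ and a mutation class containing a quiver $Q_0$ with $\norm{Q_0}\le W$.
Then $|P|\le3W^2$ on the class.
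Put $R=9W^4$, so that $R\ge W$ and $R\ge P^2$.
Choose an integer
\[K=O(W^{32})\]
such that $K\ge R+R^2$, and such that $|M|\le K$ and $\gamma\le K$ for every ordered quiver of norm at most $R+R^2$.
This is possible because $M$ and the entries of $\adj A$ are polynomials of degree at most $4$ in the $b_{ij}$.
A standard ordering is \newword{good} if $|M|\le K$ and $\gamma\le K$.

\begin{proposition}\label{good}
Every quiver $Q$ in the class with $\norm{Q}>R$ has a good ordering.
\end{proposition}
\begin{proof}
Take a sequence of mutations from $Q_0$ to $Q$.
Let $Q_1$ be the quiver that follows the last quiver of norm at most $R$.
Then $R<\norm{Q_1}\le R+R^2$.
By Lemma~\ref{vortex}, $Q_1$ has a standard ordering, and this ordering is good by the choice of $K$.
Each later quiver has norm greater than $P^2$.
So Proposition~\ref{propagate} carries a standard ordering along the rest of the sequence without changing $M$ or $\gamma$.
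\end{proof}

We do not assert that $M$ and $\gamma$ are independent of the ordering, or that they are constant on the class.
Only the bound will matter.

\section{Heights}\label{height sec}
In this section, we define the height of a quiver and establish two local conditions that hold at all quivers of large height.

\subsection{Link values}\label{link sec}
Consider a quiver with three vertices and weights $x$, $y$, $z$.
Its \newword{Markov constant} is $x^2+y^2+z^2-xyz$ if it is an oriented triangle and $x^2+y^2+z^2+xyz$ otherwise.
The Markov constant is invariant under mutation \cite{BBH}.
Indeed, mutation at a source or sink changes nothing.
At the middle vertex of a path with weights $x$ and $y$, the constant is $x^2+y^2+z^2-xyz$ for a signed third weight $z$, and mutation replaces $z$ by $xy-z$.

For a quiver $Q$ with four vertices, the \newword{link value} $L_k(Q)$ is the Markov constant of the quiver obtained by deleting $k$.
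It may be negative.
The \newword{height} of $Q$ is
\[h(Q)=\max_kL_k(Q).\]
Link values are unchanged by reversing all arrows.

\begin{lemma}\label{link}
\mbox{}
\begin{enumerate}
\item\label{one changes} If $j\ne k$, then $L_j(\mu_kQ)=L_j(Q)$.
\item\label{proper} We have $\norm{Q}\le2h(Q)$ and $h(Q)\le4\norm{Q}^3$.
\item\label{content} If the companion of a standard ordering is singular, then $\gamma=2\gcd_k(L_k(Q)-4)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion \eqref{one changes} is the invariance of the Markov constant.

The second inequality in \eqref{proper} is clear.
For the first, write $h=h(Q)$.
If a pair of vertices lies in a triple that is not an oriented triangle, then its weight is at most $\sqrt h$.
Suppose instead that both triples containing the pair are oriented triangles.
Then the other two triples are not, and they contain all the other pairs.
So the weight $w$ of our pair satisfies $w(w-xy)\le h$ with $x,y\le\sqrt h$, and hence $w\le h+\sqrt h\le2h$.

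For \eqref{content}, note that in a standard ordering, a triple $i<j<l$ is an oriented triangle exactly when $b_{ij}b_{jl}b_{il}<0$.
Therefore the $k$th diagonal entry of $\adj A$ is $2(4-L_k(Q))$.
If $A$ is singular, then $\adj A$ is symmetric of rank at most $1$, so the square of each entry is a product of two diagonal entries.
Thus the greatest common divisor of the diagonal entries divides every entry.
\end{proof}

Here are the two conditions on a quiver $Q$.

\medskip\noindent
\textbf{Descent condition:}
If $L_k(Q)=h(Q)$, then $L_k(\mu_kQ)<h(Q)$.

\medskip\noindent
\textbf{Polygon condition:}
If $j\ne k$, if $L_j(Q)=h(Q)$, and if $h(\mu_kQ)\le h(Q)$, then $|b_{jk}|\le1$.

\medskip
\begin{theorem}\label{local thm}
There is an integer $N=O(K^6)$ such that every quiver in the class with height greater than $N$ satisfies the Descent condition and the Polygon condition.
\end{theorem}

By Lemma~\ref{link}\eqref{proper}, a quiver with $\norm{Q}\le2K$ has height $O(K^3)$.
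So Theorem~\ref{local thm} will follow from Propositions~\ref{descent} and~\ref{polygon} below, which treat quivers with $\norm{Q}>2K$.

\subsection{Coordinates at a vertex}\label{coord sec}
Let $k$ be a vertex, and suppose the other vertices have been named $i$, $z$ and $u$.
Put
\begin{gather*}
m=b_{ik},\quad x=b_{kz},\quad y=b_{ku},\quad n=b_{zu},\quad p=b_{zi},\quad q=b_{ui},\\
p'=mx-p,\qquad q'=my-q.
\end{gather*}

\begin{proposition}\label{coords}
Let $Q$ be a quiver in the class with $\norm{Q}>2K$, and let $k$ be a vertex.
After possibly reversing all arrows, the other vertices can be named so that $(i,k,z,u)$ is a rotation of a good ordering and
\begin{equation}\label{signs}
m,\ x,\ y,\ n,\ q,\ p'\ \ge\ 0.
\end{equation}
\end{proposition}
\begin{proof}
Choose a good ordering by Proposition~\ref{good}.
By \eqref{w neg}, we have $w>0$.
We may assume that $k$ is $1$ or $2$.
If $k=2$, take $(i,k,z,u)=(1,2,3,4)$.
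Then $q=w$ and $p'=a_2v+a_3$, so \eqref{signs} holds.

If $k=1$, take $(i,k,z,u)=(4,1,2,3)$.
Then $q=d_3\ge0$, and in the notation of Case~3 of Proposition~\ref{propagate}, $p'=d'_2$.
Suppose $d'_2<0$.
If $d'_3\le0$, then $\mu_1Q$ has the good ordering $(2,3,1,4)$, in which all arrows point forward.
So $\norm{\mu_1Q}\le\sqrt K$ by \eqref{w neg}.
If $d'_3>0$ and $v>0$, then $\norm{\mu_1Q}\le P^2\le R$.
Both conclusions contradict $\norm{Q}>2K$.
Thus $d'_3>0$ and $v=0$, and exchanging the vertices $2$ and $3$ gives a good ordering with $p'>0$.
\end{proof}

For the rest of Section~\ref{height sec}, we fix $Q$, $k$, and names as in Proposition~\ref{coords}.
Write
\[t=L_i(Q),\quad L_z=L_z(Q),\quad L_u=L_u(Q),\quad L=L_k(Q),\quad L'=L_k(\mu_kQ).\]
In $\mu_kQ$ we have $b'_{iz}=p'$, $b'_{iu}=q'$ and $b'_{zu}=n$.
Using \eqref{signs} to see which triples are oriented, we find
\begin{equation}\label{values}
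\begin{gathered}
t=n^2+x^2+y^2+nxy,\qquad L_z=m^2+y^2-qq',\qquad L_u=m^2+x^2-pp',\\
L=n^2+p^2+q^2+npq,\qquad L'=n^2+p'^2+q'^2+np'q'.
\end{gathered}
\end{equation}
In particular, $t\ge n^2$.
The sign of the Pfaffian depends on the ordering, and from now on we normalize it as in the first formula below.
The second formula is \eqref{M def} for the ordering $(i,k,z,u)$.
\begin{equation}\label{PM}
P=xq-py-mn,\qquad M=m^2+t-(pp'+qq'+np'q).
\end{equation}
Both $|P|$ and $|M|$ are at most $K$.

The substitution $(x,y,p,q)\mapsto(y,x,q',p')$ preserves \eqref{signs}.
It fixes $m$, $n$, $t$, $P$ and $M$, exchanges $L$ with $L'$, and exchanges $L_z$ with $L_u$.
We call it \newword{the symmetry}.

We will use the binary form $f(\xi,\eta)=\xi^2+n\xi\eta+\eta^2$ and its polarization $\br{\mathbf a,\mathbf b}=f(\mathbf a+\mathbf b)-f(\mathbf a)-f(\mathbf b)$.
They satisfy
\begin{equation}\label{binary}
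\br{\mathbf a,\mathbf b}^2=4f(\mathbf a)f(\mathbf b)+(n^2-4)\det(\mathbf a,\mathbf b)^2.
\end{equation}

\begin{lemma}\label{identities}
The following relations hold.
\begin{align}
L+L'&=(m^2-2)t+2n^2-2m^2+Pmn+2M,\label{sum}\\
LL'&=(m^2+t-n^2-M)^2+Mm^2n^2+P^2m^2\label{product}\\
&\qquad+Pmn(m^2+n^2-t+M),\notag\\
L_z+L_u&\ge m^2-t+M.\label{lower}
\end{align}
\end{lemma}
\begin{proof}
Put $\sigma=pp'+qq'+np'q$ and $\Delta=p'q-pq'$.
By \eqref{PM}, $\sigma=m^2+t-M$ and $\Delta=m(mn+P)$.
The vectors $(p,q)$ and $(p',q')$ have sum $m(x,y)$ and polarization $2\sigma-n\Delta$.
Since $f(x,y)=t-n^2$, the definition of the polarization and \eqref{binary} give
\begin{align*}
f(p,q)+f(p',q')&=m^2(t-n^2)-2\sigma+n\Delta,\\
f(p,q)\,f(p',q')&=\sigma^2-n\sigma\Delta+\Delta^2.
\end{align*}
Now $L=n^2+f(p,q)$ and $L'=n^2+f(p',q')$.
The first equation gives \eqref{sum}.
The two together give
\[LL'=(\sigma-n^2)^2+\Delta(\Delta-n\sigma+n^3)+m^2n^2(t-n^2).\]
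Here $\Delta-n\sigma+n^3=Pm-n(t-n^2-M)$, and \eqref{product} follows.
Finally, $L_z+L_u=2m^2+x^2+y^2-\sigma+np'q$, which is at least $2m^2-\sigma$ by \eqref{signs}.
\end{proof}

\begin{example}\label{ex 2}
The identities of Lemma~\ref{identities} use only \eqref{values} and \eqref{PM}, so we can illustrate them with the quiver $\mu_2Q$ of Example~\ref{ex 1}.
At the first vertex of its standard ordering, $m=n=p=q=2$ and $x=y=6$.
Then $P=-4$, $M=72$, $t=148$, $L=20$ and $L'=404$.
The right sides of \eqref{sum} and \eqref{product} are $424$ and $8080$.
\end{example}

In three families of quivers, $P$ and $M$ do not control the height.
These families are the reason for introducing $\gamma$.

\begin{lemma}\label{flat}
Suppose one of the following holds, either as stated or after applying the symmetry.
\begin{enumerate}
\item[(a)] $m=2$, $p=x$ and $q=y$.
\item[(b)] $x=2$, $y=n=0$ and $p=m$.
\item[(c)] $x=y=n=1$ and $p+q=m$.
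\end{enumerate}
Then $h(Q)\le K$.
\end{lemma}
\begin{proof}
Equations \eqref{values} and \eqref{PM} give the following values.
\[
\begin{array}{c|c|c|c|c|c|c}
&L'&t&L_z&L_u&P&M\\\hline
\text{(a)}&L&L&4&4&-2n&4+n^2\\
\text{(b)}&L&4&L&4&2q&4+q^2\\
\text{(c)}&L&4&L&L&-2p&4+p^2
\end{array}
\]
In each case the companion is singular by \eqref{det}, and every link value of $Q$ is $4$ or $L$.
These two facts are unaffected by the symmetry.
Lemma~\ref{link}\eqref{content} now gives $2|L-4|=\gamma\le K$.
Since $K\ge8$, we conclude that $h(Q)\le K$.
\end{proof}

Both conditions require the following lemma on double arrows.

\begin{lemma}\label{double}
If $m=2$ and $(L-t)(L'-t)\ge0$, then $t$ and $L+L'$ are $O(K^3)$.
\end{lemma}
\begin{proof}
Put $r=p-x$ and $r'=q-y$, so that $(p,q)$ and $(p',q')$ are $(x,y)\pm(r,r')$.
Let $\varphi=f(r,r')$ and $\beta=\br{(x,y),(r,r')}$.
Then $L=t+\varphi+\beta$ and $L'=t+\varphi-\beta$.
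By \eqref{sum} and \eqref{PM},
\[\varphi=n^2+Pn+M-4\qquad\text{and}\qquad xr'-yr=2n+P.\]
It is enough to show that $n=O(K)$ and $t=O(K^3)$, because then $L+L'=2t+2\varphi=O(K^3)$.

\noindent
\textbf{Case 1:} $\varphi>0$.
The hypothesis says that $\varphi^2\ge\beta^2$, so by \eqref{binary},
\[\varphi^2\ge4(t-n^2)\varphi+(n^2-4)(2n+P)^2.\]
The first term on the right is nonnegative.
If $n\ge10K$, then the left side is less than $2n^4$ and the second term on the right is greater than $3n^4$.
So $n=O(K)$ and $\varphi=O(K^2)$.
Dividing by $4\varphi\ge4$ gives $t-n^2\le\varphi/4+(2n+P)^2=O(K^2)$.

\noindent
\textbf{Case 2:} $\varphi\le0$.
The formula for $\varphi$ gives $n=O(K)$.
If $r=r'=0$, then $t\le K$ by Lemma~\ref{flat}(a).
Otherwise $f(r,r')\le0$ forces $rr'<0$.
Then $x+y\le|xr'-yr|=O(K)$, and so $t=O(K^3)$.
\end{proof}

\subsection{The Descent condition}\label{descent sec}
If the Descent condition fails at $k$, then the hypothesis of the next proposition holds.

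\begin{proposition}\label{descent}
If $L$ and $L'$ are both at least $\max(t,L_z,L_u)$, then $h(Q)=O(K^6)$.
\end{proposition}
\begin{proof}
We have $h(Q)=L$ and $L'\ge t\ge0$.
So it suffices either to bound $L+L'$ or to apply Lemma~\ref{flat}.

\noindent
\textbf{Case 1:} $m\le1$.
By \eqref{sum}, $2t\le L+L'\le-t+2n^2+Kn+2K$.
Since $n^2\le t$, this gives $t\le K\sqrt t+2K$.
Thus $t=O(K^2)$ and $L+L'=O(K^2)$.

\noindent
\textbf{Case 2:} $m=2$.
Apply Lemma~\ref{double}.

\noindent
\textbf{Case 3:} $m\ge3$.
Let $T=\min(L,L')$.
By hypothesis and \eqref{lower},
\begin{equation}\label{T}
T\ge t\qquad\text{and}\qquad 2T\ge m^2-t-K.
\end{equation}

We first show that $t=O(K^2)$.
Suppose that $t$ exceeds a sufficiently large absolute constant times $K^2$.
Since $m^2-2\ge\frac79m^2$ and $n\le\sqrt t$, equation \eqref{sum} gives $L+L'\ge\frac34m^2t$.
Hence
\begin{equation}\label{big}
LL'\ge\tfrac38\,Tm^2t.
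\end{equation}
On the other hand, put $S=m^2+t$.
By \eqref{T}, we have $m^2\le4T$ and $S\le5T$.
By \eqref{product},
\[LL'\le(S+K)^2+Km^2t+K^2m^2+Km\sqrt t\,(S+K).\]
Apart from $S^2$, the right side is $O(K/\sqrt t\,)\cdot Tm^2t$.
Furthermore,
\[S^2\le\tfrac54t^2+5m^4\le\left(\tfrac5{36}+\tfrac{20}t\right)Tm^2t.\]
These estimates contradict \eqref{big}.
So $t=O(K^2)$ and $n=O(K)$.

If $m=O(K^2)$, then $L+L'=O(K^6)$ by \eqref{sum}, and we are done.
So assume that $\ep=K^2/m$ is less than a sufficiently small absolute constant.
Put $\xi=L/m^2$ and $\xi'=L'/m^2$.
Then \eqref{sum}, \eqref{product} and \eqref{T} give
\[\xi+\xi'=t-2+O(\ep),\qquad \xi\xi'=1+O(\ep),\qquad \min(\xi,\xi')\ge\tfrac12-O(\ep).\]
The last two relations put $\xi+\xi'$ within $O(\ep)$ of the interval $[2,\frac52]$.
Since $t$ is an integer, $t=4$.
It follows that $\xi$ and $\xi'$ are close to $1$, say
\begin{equation}\label{close}
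L,\ L'\le1.01\,m^2.
\end{equation}
The equation $n^2+x^2+y^2+nxy=4$ has four solutions in nonnegative integers.
Up to the symmetry there are three.

If $n=2$ and $x=y=0$, then $|P|=2m>K$, which is impossible.

Suppose $x=2$ and $y=n=0$.
Then $L=p^2+q^2$, $L'=p'^2+q^2$ and $L_z=m^2+q^2$.
So $|p|$ and $|p'|$ lie between $m$ and $1.01\,m$.
Since $p+p'=2m$, we get $p=m$, and Lemma~\ref{flat}(b) applies.

Finally, suppose $x=y=n=1$.
Then \eqref{values} gives
\[L-L_z=(p+m)(p+q-m)\qquad\text{and}\qquad L'-L_u=(q'+m)(m-p-q).\]
When $n=1$, the value of $f$ is at least $\frac34$ times the square of either argument.
So \eqref{close} implies that $p'$ and $q$ are at most $1.2\,m$.
Therefore $p+m=2m-p'$ and $q'+m=2m-q$ are positive.
Both displayed differences are nonnegative, so $p+q=m$, and Lemma~\ref{flat}(c) applies.
\end{proof}

\subsection{The Polygon condition}\label{polygon sec}
If the Polygon condition fails for $j$ and $k$, then the hypothesis of the next proposition holds.

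\begin{proposition}\label{polygon}
Suppose that $j\in\{i,z,u\}$ has $|b_{jk}|\ge2$, and that $L_j(Q)$ is the largest of $t$, $L_z$, $L_u$, $L$ and $L'$.
Then $h(Q)=O(K^3)$.
\end{proposition}
\begin{proof}
Write $h=h(Q)=L_j(Q)$.
By the symmetry, we may assume that $j$ is $i$ or $u$.

\noindent
\textbf{Case 1:} $j=i$.
Then $h=t$ and $m\ge2$.
If $m=2$, apply Lemma~\ref{double}.
If $m\ge3$, then $L+L'\le2t$ and \eqref{sum} give $(m^2-4)t\le2m^2+Km\sqrt t+2K$.
Since $m^2-4\ge m^2/2$, we get $t=O(K^2)$.

In the remaining cases, $j=u$, so $y\ge2$ and $h=m^2+x^2-pp'$.
Put $g=[-p]_+$.
Because $p'\ge0$, we have
\begin{equation}\label{h bound}
h\le m^2+x^2+g(mx+g),
\end{equation}
with equality if $p<0$.
If $p<0$, then \eqref{PM} gives
\begin{equation}\label{g eq}
gy+xq=mn+P.
\end{equation}
So in all cases $2g\le mn+K$.

\noindent
\textbf{Case 2:} $j=u$ and $m\ge3$.
By \eqref{h bound} and \eqref{sum}, respectively,
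\begin{align*}
2h&\le2m^2+2x^2+mx(mn+K)+\tfrac12(mn+K)^2,\\
L+L'&\ge(m^2-2)(x^2+y^2+nxy)+m^2n^2-2m^2-Kmn-2K.
\end{align*}
We have $L+L'\le2h$ and $(m^2-2)y\ge m^2$.
Combining these inequalities,
\[(m^2-4)x^2+(m^2-2)(y^2-4)+\tfrac12m^2n^2\le Kmx+2Kmn+O(K^2).\]
Each term on the left is nonnegative, and $m^2-4\ge m^2/2$.
So $mx$ and $mn$ are $O(K)$, and $m^2(y^2-4)=O(K^2)$.
If one of $x$, $n$ and $y-2$ is nonzero, then $m=O(K)$ and $g=O(K)$, and \eqref{h bound} gives $h=O(K^2)$.

Otherwise $x=n=0$ and $y=2$.
Then $h=m^2+p^2$, $L=p^2+q^2$ and $L'=p^2+q'^2$.
So $|q|$ and $|q'|$ are at most $m$.
Since $q+q'=2m$, we get $q=q'=m$.
After applying the symmetry, this is Lemma~\ref{flat}(b).

\noindent
\textbf{Case 3:} $j=u$ and $m\le2$.
The inequality $t\le h$ says that
\begin{equation}\label{t le h}
y^2+n^2+nxy\le m^2-pp'.
\end{equation}
If $p\ge0$, then \eqref{t le h} forces $m=y=2$ and $n=pp'=0$.
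Then $t=h$, and Case~1 applies.

So assume $p<0$.
Since $y\ge m$, \eqref{t le h} gives $g(mx+g)\ge n(mx+n)$, and hence $g\ge n$.
Thus $gy\ge mn$, and \eqref{g eq} gives $xq\le K$.

\noindent
\textbf{Case 3a:} $x>K$.
Then $q=0$ and $q'=my$.
If $m\ge1$, then
\[L'-h\ge p'^2+m^2y^2-(m^2+x^2+gp')=mx(mx+g)-x^2+m^2(y^2-1)>0,\]
contrary to hypothesis.
If $m=0$, then \eqref{PM} gives $M=t+g^2\ge x^2>K$, which is also impossible.

\noindent
\textbf{Case 3b:} $x\le K$.
By \eqref{h bound}, it suffices to show that $g=O(K)$.
If $m\le1$, then $2g\le n+K\le g+K$.
If $m=2$, then $g\le n+K/2$, so
\[h=4+(x+g)^2\le4+(n+2K)^2.\]
But \eqref{sum} and $t\ge n^2$ give $2h\ge L+L'\ge4n^2-2Kn-2K-8$.
Therefore $n=O(K)$, and so $g=O(K)$.
\end{proof}

This completes the proof of Theorem~\ref{local thm}.

\begin{remark}\label{gamma remark}
The bound on $\gamma$ cannot be omitted from the argument.
An oriented triangle with weights $2$, $x$, $x$, together with an isolated vertex, has $P=0$ and $M=4$ for every $x$.
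For $x\ge2$ its height is $x^2$, and it fails the Descent condition, because mutation at either end of the double arrow gives an isomorphic quiver.
\end{remark}

\section{From local conditions to bounded paths}\label{global sec}
In this section, we show that the two conditions confine the search for a sequence of mutations to a finite part of the class.
We take $N$ as in Theorem~\ref{local thm}, enlarged if necessary so that $N\ge4K^3$.

\subsection{Removing peaks}\label{peak sec}
A \newword{path} is a sequence of quivers in which each is a mutation of the one before, together with the list of mutated vertices.
The height of a path is the largest height of a quiver on it.
An \newword{elementary move} on a path is one of the following.
\begin{itemize}
\item Delete two consecutive mutations at the same vertex.
\item If $b_{jk}=0$, replace consecutive mutations at $k,j$ by mutations at $j,k$.
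\item If $|b_{jk}|=1$, replace consecutive mutations at $k,j$ by mutations at $j,k,j$, and exchange the names of $j$ and $k$ in the remainder of the path.
\end{itemize}
By the Square and Pentagon relations, an elementary move fixes the first quiver of a path and changes the last quiver only by renaming its vertices.

\begin{theorem}\label{peak thm}
Consider a path in the class whose two ends have height at most $N$.
Then a finite sequence of elementary moves turns it into a path of height at most $N$.
\end{theorem}
\begin{proof}
Write the path as $Q^0,\ldots,Q^\ell$, with $Q^s=\mu_{k_s}Q^{s-1}$.
We say that step $s$ \emph{creates} the number $L_{k_s}(Q^s)$.
By Lemma~\ref{link}\eqref{one changes}, every link value on the path is a link value of $Q^0$ or is created by some step.
Suppose the path has height $h>N$, and let $\nu\ge1$ be the number of steps that create $h$.
If step $s$ creates $h$, then the vertex $k_s$ is mutated again later, because $h(Q^\ell)<h$.
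Call the number of steps until that next mutation the \emph{lifetime} of step $s$.
Let $\lambda$ be the smallest lifetime of a step that creates $h$.
We argue by induction on $(h,\nu,\lambda)$ in lexicographic order.

Choose a step $s$ that creates $h$ and has lifetime $\lambda$.
Put $k=k_s$ and $j=k_{s+1}$.
If $\lambda=1$, then $j=k$, and we delete the two steps.
This decreases $\nu$ or $h$.

If $\lambda>1$, then $j\ne k$, and $L_k(Q^s)=L_k(Q^{s+1})=h$.
Both $Q^s$ and $Q^{s+1}$ have height $h$, so Theorem~\ref{local thm} applies to them.
By the Polygon condition at $Q^s$, the weight of the pair $j,k$ is $0$ or $1$.

\noindent
\textbf{Case 1:} The weight is $0$.
Interchange the two steps.
The same two numbers are created, in the opposite order.
So $h$ and $\nu$ are unchanged, and the chosen step now has lifetime $\lambda-1$.

\noindent
\textbf{Case 2:} The weight is $1$.
Replace the two steps by mutations at $j,k,j$.
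These three steps lead to the quiver $Q^{s+1}$ with the names of $j$ and $k$ exchanged.
By Lemma~\ref{link}\eqref{one changes}, the third step therefore creates $L_k(Q^{s+1})=h$, and the second creates $L_j(Q^{s+1})$, which is the number created by the old step $s+1$.
The first step creates the link value that the third step replaces, namely $L_k(\mu_kQ^{s+1})$.
By the Descent condition at $Q^{s+1}$, this number is less than $h$.
So $h$ and $\nu$ are unchanged, and the third step has lifetime $\lambda-1$.

In each case, $(h,\nu,\lambda)$ has decreased.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $Q_0=Q$ in Section~\ref{class sec}.
The quivers $Q$ and $Q'$ have height at most $4W^3\le N$.
By Theorem~\ref{peak thm}, some path of height at most $N$ joins $Q$ to a quiver isomorphic to $Q'$.
By Lemma~\ref{link}\eqref{proper}, every weight on this path is at most $2N=O(K^6)=O(W^{192})$.
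\end{proof}

\subsection{Consequences}\label{consequences sec}
Let $\Gamma$ be the graph whose vertices are the quivers on the vertex set $\{1,2,3,4\}$ with height at most $N$, and whose edges are given by mutations and by renamings of the vertices.
By Lemma~\ref{link}\eqref{proper}, $\Gamma$ has at most $(4N+1)^6$ vertices.
The \newword{core} of the class is the connected component of $\Gamma$ containing $Q_0$.
Theorem~\ref{peak thm} says that the core contains \emph{every} quiver in the class whose height is at most $N$.

\begin{proof}[Proof of Corollary~\ref{decide}]
Given $Q$ and $Q'$, let $W\ge1$ bound their weights, and take $Q_0=Q$.
The two quivers are mutation equivalent if and only if $Q'$ lies in the core.
The size of $\Gamma$ is polynomial in $W$, so breadth-first search decides this in time polynomial in $W$.
Each vertex of $\Gamma$ can be written with $O(\log 2W)$ bits.
So a path can be guessed one step at a time in space polynomial in $\log 2W$, and Savitch's theorem \cite{Savitch} gives the second assertion.
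\end{proof}

\begin{cor}\label{acyclic}
Every acyclic quiver in the class lies in the core.
In particular, one can decide, in time polynomial in the number of arrows, whether a quiver with four vertices is mutation equivalent to an acyclic quiver.
\end{cor}
\begin{proof}
Let $Q$ be an acyclic quiver in the class.
If $\norm{Q}>R$, choose a good ordering.
Either $w\le0$, or acyclicity forces $a_2d_2=a_3d_3=va_2d_3=0$.
In both cases, \eqref{M standard} gives $\norm{Q}^2\le M\le K$.
Thus $\norm{Q}\le K$ in any event, and $h(Q)\le4K^3\le N$.
\end{proof}

An element of the \newword{cluster modular group} of $Q_0$ is a path starting at $Q_0$, followed by a renaming of vertices that returns the last quiver to $Q_0$.
Two such sequences are identified if they induce the same transformation of seeds \cite{FG}.

\begin{proof}[Proof of Corollary~\ref{modular}]
The Square and Pentagon relations hold for seeds.
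So an elementary move, with the final renaming adjusted accordingly, does not change the element that a sequence represents.
By Theorem~\ref{peak thm}, every element is represented by a closed walk in the core based at $Q_0$.
The core is a finite graph that can be computed.
Its fundamental group is generated by one closed walk for each edge outside a spanning tree, and the images of these walks generate the cluster modular group.
\end{proof}

\section{Summary of terminology}\label{terms sec}
The table lists the main terms used in the proof and the sections that introduce them.

\begin{longtable}{|p{92pt}|p{195pt}|c|}\hline
Term&Meaning&Section\\\hline\hline
\newword{norm} $\norm{Q}$&the largest weight of $Q$&\ref{quiver sec}\\\hline
\newword{labels}&a basis on which $\omega$ has matrix $B$&\ref{quiver sec}\\\hline
\newword{companion} $A$&the symmetric matrix of an ordered quiver&\ref{quiver sec}\\\hline
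$P$, $M$, $\gamma$&the Pfaffian of $B$, the number $(16+P^2-\det A)/4$, and the gcd of the entries of $\adj A$&\ref{quiver sec}\\\hline
\newword{standard ordering}&all arrows point forward, except possibly between the first and last vertices&\ref{standard sec}\\\hline
\newword{vortex}&an oriented triangle with a source or sink adjacent to all three of its vertices&\ref{standard sec}\\\hline
\newword{good ordering}&a standard ordering with $|M|\le K$ and $\gamma\le K$&\ref{class sec}\\\hline
\newword{link value} $L_k$&the Markov constant of the triple opposite $k$&\ref{link sec}\\\hline
\newword{height}&the largest link value&\ref{link sec}\\\hline
\newword{Descent condition}&mutation at a vertex of largest link value lowers that value&\ref{link sec}\\\hline
\newword{Polygon condition}&a mutation that does not raise the height is at a vertex joined by at most one arrow to any other vertex of largest link value&\ref{link sec}\\\hline
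\newword{core}&the quivers in the class of height at most $N$&\ref{consequences sec}\\\hline
\end{longtable}

\end{document}
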